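# The gauge action as conjugation: short proofs of Verstraete's theorems on pre-Lie algebras with divided powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verstraete proved that a complete dg pre-Lie algebra with divided powers, over any commutative ring, has a gauge group acting on its Maurer–Cartan set. We prove this directly from the defining monad. Only two identities are checked, both on trees of height at most two. The inverse is then a geometric series, and the gauge action is conjugation of linear operators. We also give short proofs of his Goldman–Millson theorem and of his computation of the components of operadic mapping spaces.

## 1. Results

Let $\mathbb K$ be a commutative ring. Complexes are $\mathbb Z$-graded, differentials have degree $+1$, and the Koszul sign rule applies. An *algebra* means a dg pre-Lie algebra with divided powers. We make no flatness assumption on algebras. Section 2 recalls the definitions, including the weighted braces $x\{y\}_n$ and the product $x\star y=x\{y\}_1$.

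For a complete algebra $L$, put $L_+=\mathbb K1\oplus L$, with $d1=0$ and $1\star y=y$. Put
$$G(L)=1+L^0,\qquad \kappa(\alpha)=d\alpha+\alpha\star\alpha,\qquad \mathrm{MC}(L)=\{\alpha\in L^1:\kappa(\alpha)=0\}.$$
The circular product $L_+\times G(L)\to L_+$ is linear in its first argument and is given by
$$1\circledcirc g=g,\qquad x\circledcirc(1+\mu)=\sum_{n\ge0}x\{\mu\}_n\quad(x\in L).$$

The main theorem of [V1] is the following.

**Theorem A.** *Let $L$ be a complete algebra.*

*(i) $(G(L),\circledcirc,1)$ is a group.*

*(ii) This group acts on $\mathrm{MC}(L)$ by*
$$(1+\mu)\cdot\alpha=(\alpha+\mu\star\alpha-d\mu)\circledcirc(1+\mu)^{\circledcirc-1}.$$

The action groupoid is denoted $\mathrm{Del}(L)$. There are two further theorems about it in [V1].

**Theorem B.** *Let $\mathbb K$ be an integral domain, and let $\mathfrak m$ be the maximal ideal of a local artinian algebra over its fraction field. Let $\varphi:L\to L'$ be a morphism of algebras concentrated in degrees $\ge0$. Suppose that $H^0\varphi$ and $H^1\varphi$ are bijective and $H^2\varphi$ is injective. Then $\mathrm{Del}(\mathfrak m\otimes L)\to\mathrm{Del}(\mathfrak m\otimes L')$ is an equivalence.*

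**Theorem C.** *Let $\mathcal C$ be a $\Sigma_*$-cofibrant coaugmented dg cooperad and $\mathcal P$ an augmented dg operad. As in [V1, §3.1], both are $0$ in arity $0$ and $\mathbb K$ in arity $1$. Then*
$$\pi_0\mathrm{Map}(B^c\mathcal C,\mathcal P)\cong\pi_0\mathrm{Del}\big(\mathrm{Hom}_\Sigma(\overline{\mathcal C},\overline{\mathcal P})\big).$$

In [V1], $\mathbb K$ is noetherian in Theorem B and a field in Theorem C. We need neither assumption.

### Previous proofs

In characteristic zero, the circular-product description of the gauge group and its action is due to Dotsenko, Shadrin and Vallette [DSV], who use the pre-Lie exponential. The only proof of Theorem A over an arbitrary ring that I know is that of [V1]; the sequel [V2] builds on it. That proof has four stages:

1. Cesaro's six families of brace identities [Ce] are extended to the dg setting, and a Leibniz rule is proved by a shuffle computation.
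2. Associativity is deduced from a composition formula, whose factorials are cancelled by counting.
3. The inverse is written as a sum over all rooted trees and checked by inclusion–exclusion on leaves.
4. Three identities for an auxiliary operation are used in two calculations, one for the Maurer–Cartan equation and one for the action axiom.

Theorem B is proved there by constructing three obstruction maps and then following Goldman and Millson [GM]. Theorem C uses Fresse's explicit cylinder [F2].

### What is new

The proofs are new. We regard an invariant tensor as a function on trees instead of expanding it in orbit sums. The monad multiplication then has no numerical coefficients, and associativity can be read off. This replaces stages 1 and 2. Stage 3 becomes the inversion of a linear operator. Stage 4 is replaced by applying part (i) over the odd dual numbers and squaring a twisted differential.

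Theorem B follows by successive approximation in one mapping cone. For Theorem C, the gauge action itself produces the cylinder. No result of [V1], [Ce], [DSV], [GM] or [F2] is used.

Several ingredients are classical ideas:

- the affine representation of a pre-Lie algebra (see [AG, Bu]);
- gauge transformations as conjugations of twisted differentials (see [GM]);
- a differential as an automorphism over the odd dual numbers, as in supergeometry;
- the sum over partitions of a tree in (1), as in the contraction coproduct of [CEM];
- filtered forms of the Goldman–Millson theorem, as in [DR, MR].

## 2. Definitions

### The monad

The operad $\mathcal{P}re\mathcal{L}ie$ has as basis in arity $n$ the set $RT(n)$ of rooted trees on $\{1,\dots,n\}$ [CL]. The composite $S(T_1,\dots,T_k)$ is the sum, each with coefficient one, of the trees that are partitioned into the subtrees $T_i$ and become $S$ when these are contracted.

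An algebra is a complex $L$ with an action $\ell:\Gamma L\to L$ of Fresse's monad [F1, §1.1]
$$\Gamma V=\bigoplus_{n\ge1}\big(\mathbb K[RT(n)]\otimes V^{\otimes n}\big)^{\Sigma_n}.$$
An element $\sum T\otimes v_T$ is invariant exactly when $v_{\sigma T}=\sigma v_T$. So an element of $\Gamma V$ is a family of tensors $v_T\in V^{\otimes T}$, with one factor for each vertex of the rooted tree $T$. The family must be compatible with isomorphisms of trees and vanish on large trees. Write $\mathrm{ev}_T(v)=v_T$.

The unit $\eta$ puts $x$ on the one-vertex tree. The multiplication $m:\Gamma\Gamma V\to\Gamma V$ is
$$(mw)_T=\sum_{\pi}\Big(\bigotimes_{B\in\pi}\mathrm{ev}_B\Big)(w_{T/\pi}),\tag{1}$$
where $\pi$ runs over the partitions of $T$ into connected subtrees and $T/\pi$ is the contracted tree.

Formula (1) is the definition written in the tree basis. Indeed, an element of $\Gamma\Gamma V$ has components indexed by ordered partitions $(B_1,\dots,B_k)$ of $\{1,\dots,n\}$, and is $\Sigma_k$-invariant. The multiplication passes from $\Sigma_k$-invariants to coinvariants by the inverse of the trace, and then composes in the operad. Since $\Sigma_k$ permutes the ordered partitions freely, the first step keeps one ordering of each partition. The second step then gives (1).

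The algebra axioms say that $\ell$ is a chain map, $\ell\eta=\mathrm{id}$, and $\ell m=\ell\,\Gamma(\ell)$.

### Braces and completeness

The *height* of a vertex is its distance from the root. A *corolla* is a tree of height at most one.

Let $x,y_1,\dots,y_s\in V$ be homogeneous, with $y_i$ even whenever $r_i\ge2$. Define $c_{r_1,\dots,r_s}(x;y_1,\dots,y_s)\in\Gamma V$ to vanish except on corollas with $\sum r_i$ non-root vertices. On such a corolla, put $x$ at the root and sum over all ways of distributing $r_i$ copies of the symbol $y_i$, for each $i$, among the other vertices. The weighted braces of [Ce, V1] are
$$x\{y_1,\dots,y_s\}_{r_1,\dots,r_s}=\ell\big(c_{r_1,\dots,r_s}(x;y_1,\dots,y_s)\big).$$
In particular, $c_n(x;y)$ has value $x\otimes y^{\otimes n}$. For even $y_i$, expanding a tensor power gives
$$c_n(x;y_1+\dots+y_s)=\sum_{r_1+\dots+r_s=n}c_{r_1,\dots,r_s}(x;y_1,\dots,y_s).\tag{2}$$

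An algebra is *complete* if it has a filtration by subcomplexes $L=F_1\supset F_2\supset\cdots$ such that $L=\varprojlim L/F_k$ and
$$F_k\{F_{k_1},\dots,F_{k_s}\}_{r_1,\dots,r_s}\subset F_{k+\sum r_ik_i}.$$
By (2), the class of $x\{y\}_n$ modulo $F_k$ depends only on $y$ modulo $F_k$. So the expansion of a brace given by (2) also holds for convergent series $y_1+y_2+\cdots$. We put $F_0=L_+$.

### Change of coefficients

Let $\Lambda$ be a graded-commutative $\mathbb K$-algebra, possibly without unit, that is flat over $\mathbb K$. Then $\Lambda\otimes-$ commutes with $\Sigma_n$-invariants, so multiplying the $\Lambda$-factors gives a map $\Gamma(\Lambda\otimes V)\to\Lambda\otimes\Gamma V$. This map is compatible with $\eta$. It is also compatible with (1), because the factors can be multiplied block by block. Thus $\Lambda\otimes L$ is an algebra.

## 3. Proof of Theorem A

For $g\in G(L)$ and $\alpha\in L^1$, define linear operators on $L_+$ by
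$$R_gx=x\circledcirc g,\qquad D_\alpha x=dx-(-1)^{|x|}x\star\alpha .$$
They determine $g$ and $\alpha$, since $R_g1=g$ and $D_\alpha1=-\alpha$.

**Lemma 1.** $R_hR_g=R_{g\circledcirc h}$.

*Proof.* Both sides send $1$ to $g\circledcirc h$, so let $x\in L$. Write $g=1+\mu$, $h=1+\nu$ and $c=\sum_{n\ge0}c_n$. Consider the formal series
$$U=c\big(c(x;\mu);\,\eta\nu\big),\qquad W=c\big(\eta x;\,\eta\nu+c(\mu;\nu)\big).$$
After expansion by (2), the terms with exactly $k$ occurrences of the letters $x,\mu,\nu$ form a finite sum in $\Gamma\Gamma L$.

We evaluate $mU$ and $mW$ on a tree $T$ by (1). In both cases $T/\pi$ must be a corolla.

- For $U$, the root block is a corolla with $x$ at its root and $\mu$ elsewhere. Every other block is a single vertex carrying $\nu$. The only freedom is whether each leaf of height one belongs to the root block.
- For $W$, the root block is a single vertex carrying $x$, so the other blocks are the branches at the root. A one-vertex branch carries $\mu+\nu$. Any other branch must be a corolla, with $\mu$ at its root and $\nu$ elsewhere.

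Thus both values vanish unless $T$ has height at most two. In that case both are the tensor with the following factors.

| Vertex | Factor |
|---|---|
| root | $x$ |
| leaf of height one | $\mu+\nu$ |
| other vertex of height one | $\mu$ |
| vertex of height two | $\nu$ |

Hence $mU=mW$. Apply $\ell m=\ell\,\Gamma(\ell)$ to the terms with $k$ letters. Their images lie in $F_k$, so we may sum over $k$. This gives
$$\sum_{p,q}x\{\mu\}_p\{\nu\}_q=\sum_n x\Big\{\nu+\sum_p\mu\{\nu\}_p\Big\}_n ,$$
which is the assertion. ∎

**Proof of Theorem A(i).** The operator $R_g-\mathrm{id}$ maps $F_k$ into $F_{k+1}$ for all $k\geq0$. So $R_g$ has the inverse $\sum_{j\ge0}(\mathrm{id}-R_g)^j$.

Put $h=R_g^{-1}1\in G(L)$. Then $h\circledcirc g=1$, so $R_gR_h=\mathrm{id}$ by Lemma 1, and $R_h=R_g^{-1}$. The operators $R_g$ therefore form a group. The injection $g\mapsto R_g$ identifies $(G(L),\circledcirc)$ with the opposite of this group. ∎

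**Lemma 2.** *We have $D_\alpha^2x=-x\star\kappa(\alpha)$ for $x\in L_+$. In particular, $\alpha\in \mathrm{MC}(L)$ if and only if $D_\alpha^2=0$.*

*Proof.* Since $\star$ is a chain map, $D_\alpha^2x=-x\star d\alpha-(x\star\alpha)\star\alpha$. It remains to show that $(x\star\alpha)\star\alpha=x\star(\alpha\star\alpha)$. This is clear for $x=1$. For $x\in L$, apply (1) to
$$c_1(c_1(x;\alpha);\eta\alpha)\qquad\text{and}\qquad c_1(\eta x;c_1(\alpha;\alpha)).$$
There are two rooted trees with three vertices. On the tree of height two, both expressions give $x\otimes\alpha\otimes\alpha$. On the corolla, the second gives zero. The first gives two terms related by exchanging the leaves, and these cancel because $\alpha$ is odd. Now apply $\ell$.

For the last assertion, take $x=1$. ∎

Define $g\cdot\alpha$ for every $\alpha\in L^1$ by the formula of Theorem A.

**Lemma 3.** $R_g^{-1}D_\alpha R_g=D_{g\cdot\alpha}$.

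*Proof.* Let $|\varepsilon|=-1$ and $\varepsilon^2=0$. Filter the algebra $L[\varepsilon]=\mathbb K[\varepsilon]\otimes L$ by $F_k\oplus\varepsilon F_k$. It is complete, because each of its braces expands into finitely many braces of $L$ with the same filtration bound. For example,
$$x\{\mu+\varepsilon\alpha\}_n=x\{\mu\}_n+(-1)^{|x|}\varepsilon\,x\{\mu,\alpha\}_{n-1,1}\qquad(n\geq1).$$
By part (i), $H=\{R_k:k\in G(L[\varepsilon])\}$ is a group of operators on $L[\varepsilon]_+=L_+\oplus\varepsilon L$. It contains $R_g$, acting by $v+\varepsilon w\mapsto R_gv+\varepsilon R_gw$.

For $D:L_+\to L$ of degree one, write $\mathrm{id}+\varepsilon D$ for the operator $v+\varepsilon w\mapsto v+\varepsilon(w+Dv)$. Put $\theta=\mathrm{id}+\varepsilon d$.

Since $\varepsilon^2=0$, applying $\theta$ to every factor of a tensor over $\mathbb K[\varepsilon]$ is the same as applying $\mathrm{id}+\varepsilon d$ to the whole tensor. As $\ell$ commutes with $d$, the map $\theta$ is a filtered automorphism of the algebra $L[\varepsilon]$. Hence $\theta R_k\theta^{-1}=R_{\theta k}$. So $\theta$ normalizes $H$, and the coset $\theta H$ is stable under conjugation by $H$.

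Evaluation at $1$ shows that $\theta R_k$ can be the identity modulo $\varepsilon$ only if $k=1-\varepsilon\beta$ with $\beta\in L^1$. For such $k$, the definitions give
$$\theta R_{1-\varepsilon\beta}=\mathrm{id}+\varepsilon D_\beta .$$
So the operators $\mathrm{id}+\varepsilon D_\beta$ are exactly the elements of $\theta H$ that are the identity modulo $\varepsilon$. Conjugation by $R_g$ preserves this set. Therefore $R_g^{-1}D_\alpha R_g=D_\beta$ for some $\beta\in L^1$.

Evaluating at $1$, with $g=1+\mu$, gives
$$\beta=-R_g^{-1}D_\alpha g=R_g^{-1}(\alpha+\mu\star\alpha-d\mu)=g\cdot\alpha.\qquad∎$$

**Proof of Theorem A(ii).** We have $1\cdot\alpha=\alpha$. By Lemmas 1 and 3,
$$D_{(g\circledcirc h)\cdot\alpha}=R_g^{-1}R_h^{-1}D_\alpha R_hR_g=D_{g\cdot(h\cdot\alpha)}.$$
So $G(L)$ acts on $L^1$. A conjugate of a square-zero operator has square zero, so the action preserves $\mathrm{MC}(L)$ by Lemma 2. ∎

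## 4. Proof of Theorem B

**Proposition 4.** *Let $\varphi:L\to L'$ be a filtered morphism of complete algebras concentrated in degrees $\ge0$, over any commutative ring. Suppose that every $\mathrm{gr}_n\varphi$ is bijective on $H^0$ and $H^1$ and injective on $H^2$. Then $\mathrm{Del}(\varphi)$ is an equivalence.*

Theorem B follows by giving $\mathfrak m\otimes L$ the finite filtration $\mathfrak m^n\otimes L$, and likewise for $L'$. Indeed, $\mathfrak m^n/\mathfrak m^{n+1}$ is a vector space over the fraction field, hence flat over $\mathbb K$. So the $n$th graded piece has cohomology $(\mathfrak m^n/\mathfrak m^{n+1})\otimes H^*L$.

*Proof.* Write $\equiv$ for congruence modulo $F_{n+1}$. Let $u\in F_nL^0$ and $a\in F_nL^1$. The operators $R_g^{\pm1}$ induce the identity on $\mathrm{gr}_n$, and $R_{g+u}^{\pm1}\equiv R_g^{\pm1}$ on $L$. The definitions therefore give
$$g\circledcirc(1+u)\equiv g+u,\qquad (g+u)\cdot(\alpha+a)\equiv g\cdot\alpha+a-du,\qquad \kappa(\alpha+a)\equiv\kappa(\alpha)+da.\tag{3}$$
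Evaluate $D_\alpha D_\alpha^2=D_\alpha^2D_\alpha$ and $R_gD_{g\cdot\alpha}^2=D_\alpha^2R_g$ at $1$. By Lemma 2, this gives $D_\alpha\kappa(\alpha)=-\alpha\star\kappa(\alpha)$ and $R_g\kappa(g\cdot\alpha)=g\star\kappa(\alpha)$. Hence
$$\kappa(\alpha)\in F_n\quad\Longrightarrow\quad d\kappa(\alpha)\equiv0\ \text{ and }\ \kappa(g\cdot\alpha)\equiv\kappa(\alpha).\tag{4}$$

Let $E^i=L^i\oplus L'^{\,i-1}$, with differential $\partial(x,y)=(dx,\varphi x-dy)$. The long exact sequence gives $H^i(\mathrm{gr}_nE)=0$ for $i=0,1,2$.

Fix $\beta\in\mathrm{MC}(L')$. For $p=(\alpha,h)\in L^1\times G(L')$, define
$$e(p)=\big(\kappa(\alpha),\ h\cdot\varphi\alpha-\beta\big)\in E^2 .$$
The group $G(L)$ acts on $X_\beta=e^{-1}(0)$ by $g(\alpha,h)=(g\cdot\alpha,\ h\circledcirc\varphi(g)^{-1})$. By (3), for $z\in F_nE^1$ and $v\in F_nE^0=F_nL^0$,
$$e(p+z)\equiv e(p)+\partial z,\qquad (1+v)p\equiv p-\partial v.\tag{5}$$

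*The set $X_\beta$ is nonempty.* Suppose $e(p)\in F_n$, which holds for any $p$ when $n=1$. By (4) and (3), we have $d\kappa(\alpha)\equiv0$ and
$$\varphi\kappa(\alpha)\equiv\kappa(h\cdot\varphi\alpha)\equiv d(h\cdot\varphi\alpha-\beta).$$
That is, $\partial e(p)\equiv0$. Since $H^2(\mathrm{gr}_nE)=0$, some $z\in F_nE^1$ makes $e(p+z)\in F_{n+1}$. The successive corrections converge to a point of $X_\beta$.

*The action is transitive.* If $p$ and $p+z$ lie in $X_\beta$ and $z\in F_n$, then $\partial z\equiv0$. Since $H^1(\mathrm{gr}_nE)=0$, some $v\in F_nL^0$ makes $(1+v)p\equiv p+z$. Repeat this for $n=1,2,\dots$. The products of the elements $1+v$ converge to an element carrying the first point to the second.

*The action is free.* If $1+v$ fixes a point and $v\in F_n$, then $\partial v\equiv0$. Since $H^0(\mathrm{gr}_nE)=0$ and $E^{-1}=0$, we get $v\in F_{n+1}$. By induction, $v=0$.

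Nonemptiness of every $X_\beta$ is essential surjectivity. For full faithfulness, take a morphism $h:\varphi\alpha\to\varphi\alpha'$. Exactly one $g$ carries $(\alpha,h)$ to $(\alpha',1)$ in $X_{\varphi\alpha'}$. This says that exactly one $g:\alpha\to\alpha'$ has $\varphi(g)=h$. ∎

## 5. Proof of Theorem C

### The convolution algebra

For an operad $\mathcal Q$ with $\mathcal Q(0)=0$, put
$$L(\mathcal Q)=\prod_{n\ge2}\mathrm{Hom}_{\Sigma_n}(\mathcal C(n),\mathcal Q(n)),$$
and let $F_k$ consist of the maps that vanish in arities $\le k$. Thus $L(\mathcal P)=\mathrm{Hom}_\Sigma(\overline{\mathcal C},\overline{\mathcal P})$.

Let $\tau$ run over the operadic trees with $n$ labelled inputs and at least two inputs at each vertex. There are finitely many up to isomorphism, and they have no nontrivial automorphisms. Write $|\tau|$ for the rooted tree formed by the vertices of $\tau$. Write $\Delta_\tau$ and $\gamma_\tau$ for decomposition and composition along $\tau$. For $v\in\Gamma L(\mathcal Q)$, set
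$$\ell(v)|_{\mathcal C(n)}=\sum_\tau\gamma_\tau\circ v_{|\tau|}\circ\Delta_\tau .$$
This sum is equivariant, $\ell$ is a chain map, and $\ell\eta=\mathrm{id}$.

A tree with a tree substituted at each vertex is the same as a tree $\tau$ with a partition $\pi$ into subtrees. By (1) and (co)associativity, $\ell m$ and $\ell\,\Gamma(\ell)$ are therefore the same sum over the pairs $(\tau,\pi)$. Since arity minus one is additive under composition, $L(\mathcal Q)$ is a complete algebra, naturally in $\mathcal Q$.

Its braces are the sums over two-level trees used in [V1, §3.2]. In arity $n$, a brace of positive total weight involves its arguments only in arities below $n$.

The cobar construction $B=B^c\mathcal C$ is the free graded operad on a shifted copy $\alpha(\overline{\mathcal C})$ of $\overline{\mathcal C}$, with differential defined by $d\alpha=-\alpha\star\alpha$. So $\mathrm{Hom}(B,\mathcal Q)=\mathrm{MC}(L(\mathcal Q))$.

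### Model category facts

We use two standard results.

- Over any commutative ring, operads with $\mathcal Q(0)=0$ form a model category. Its weak equivalences are the aritywise quasi-isomorphisms, and its fibrations are the aritywise surjections [Hin, Theorem 3.3 of the erratum].
- For cofibrant $B$ and fibrant $\mathcal P$, the set $\pi_0\mathrm{Map}(B,\mathcal P)$ is $\mathrm{Hom}(B,\mathcal P)$ modulo homotopy [Hir, §17.7]. Homotopy can be tested on any one cylinder [Ho, Corollary 1.2.6]. A cylinder is a factorization $B\sqcup B\to Z\to B$ of the fold map into a cofibration and a weak equivalence.

By the first result, every such operad is fibrant, and the free operad functor $\mathcal F$ preserves cofibrations and trivial cofibrations.

For a symmetric sequence $M$, let $\mathbb DM=\mu(M)\oplus(d\mu)(M)$ be the cone that represents arbitrary equivariant maps $\mu$ of degree zero out of $M$. If $M$ is cofibrant, then $0\to\mathbb DM$ is a trivial cofibration and $(d\mu)(M)\to\mathbb DM$ is a cofibration.

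Taking pushouts, we see that freely adjoining to an operad a shifted copy of $\mathcal C(n)$ with prescribed boundary is a cofibration. In particular $B$ is cofibrant: adjoin $\alpha(\mathcal C(n))$ for $n=2,3,\dots$.

### The cylinder

Put $Z=B\sqcup\mathcal F(\mathbb D\overline{\mathcal C})$. Then
$$\mathrm{Hom}(Z,\mathcal Q)=\mathrm{MC}(L(\mathcal Q))\times G(L(\mathcal Q)),$$
which is the set of arrows of $\mathrm{Del}(L(\mathcal Q))$. By Theorem A and the Yoneda lemma, source, target and identity are represented by maps $s,t:B\to Z$ and $p:Z\to B$ with $ps=pt=\mathrm{id}$. The inclusion $s$ is a trivial cofibration, so $p$ is a weak equivalence.

It remains to show that $(s,t):B\sqcup B\to Z$ is a cofibration. Let $1+\mu:\alpha\to\beta$ be the universal arrow, in $\mathrm{Del}(L(Z))$. The formula for the action reads
$$d\mu=\alpha-\beta+\Big(\mu\star\alpha-\sum_{k\ge1}\beta\{\mu\}_k\Big).\tag{6}$$
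In arity $n$, the bracket involves $\alpha,\beta,\mu$ only in arities below $n$.

As a graded operad, $Z$ is free on the three copies $\alpha,\mu,d\mu$ of $\overline{\mathcal C}$. By (6) and induction on arity, replacing $d\mu$ by $\beta$ is an invertible change of free generators. The generators $\alpha,\beta$ give the dg suboperad $B\sqcup B$. We obtain $Z$ from it by adjoining $\mu(\mathcal C(n))$ for $n=2,3,\dots$, with boundary prescribed by (6). Hence $(s,t)$ is a cofibration.

So $Z$ is a cylinder for $B$. The maps $B\to\mathcal P$ are the objects of $\mathrm{Del}(L(\mathcal P))$, and the homotopies $Z\to\mathcal P$ are its arrows. This proves Theorem C. ∎
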